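\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Dl}{D_{\ell-1}}
\newcommand{\XD}{X_{D_{\ell-1}}(\ell)}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ta}{\operatorname{Ta}}
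\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Local-global principle for isogenies of elliptic curves over number fields of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local-global principle, isogenies, cubic fields, winding quotient, Mordell--Weil sieve, singular moduli}
\subjclass[2020]{Primary 11G05, 11G18, Secondary 14G05}

\begin{document}

\begin{abstract}
We prove that $7$ is the only prime $\ell$ for which the local-global principle for $\ell$-isogenies of elliptic curves fails over a cubic field, and that it holds for all $\ell>11$ over fields of degree $5$ and $7$. For an arbitrary odd degree $d$ we lower Anni's bound $\ell\le 6d+1$ to $\ell\le 2d+1$, apart from an explicit set of primes of density zero whose only element below $1000$ is $7$. The proof is a Mordell--Weil sieve on $J_0(\ell)$ at its prime of bad reduction.
\end{abstract}

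\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, with $j(E)\neq 0,1728$, and let $\ell$ be a prime. It can happen that the reductions of $E$ at a set of primes of density one all have a rational $\ell$-isogeny, although $E$ has no $\ell$-isogeny over $K$. When such a curve exists, the local-global principle for $\ell$-isogenies fails over $K$, and $\ell$ is called an \textit{exceptional prime for $K$}. We are interested in the following question.

\begin{question}\label{question:main}
Given $d$, which primes are exceptional for some number field of degree $d$?
\end{question}

Sutherland \cite[Theorem 2]{Sutherland12} answered it for $d=1$: the only exceptional prime is $7$. His starting point is a description of the Galois action. We write $G_{E,\ell}\subseteq\GL_2(\Fl)$ for the image of the representation on $E[\ell]$ and $H_{E,\ell}$ for its image in $\PGL_2(\Fl)$. The prime $2$ is never exceptional, and for odd $\ell$ we put $\ell^*=(-1)^{(\ell-1)/2}\ell$.

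\begin{theorem}[{\cite[Theorem 1, Lemma 1]{Sutherland12}}]\label{thm:Sutherland}
Assume that $\sqrt{\ell^*}\notin K$ and that $E/K$ violates the principle for $\ell$. Then $\ell\equiv 3\pmod 4$, the group $G_{E,\ell}$ normalises a split Cartan subgroup, and $H_{E,\ell}$ is dihedral of order $2n$ for an odd divisor $n>1$ of $(\ell-1)/2$. In particular $\ell\ge 7$.
\end{theorem}

The case $\sqrt{\ell^*}\in K$ was treated by Banwait and Cremona \cite{BanwaitCremona14}. It does not occur when the degree of $K$ is odd. For such fields, Anni obtained a uniform bound by studying inertia at $\ell$.

\begin{theorem}[{\cite[Theorem 4.3]{Anni14}}]\label{thm:Anni}
If $\ell$ is exceptional for a number field of odd degree $d$, then $\ell\le 6d+1$.
\end{theorem}

This bound is attained for $d=1$, and the arithmetic of the completions above $\ell$ cannot improve it (Remark \ref{rmk:local}). For cubic fields, Theorems \ref{thm:Sutherland} and \ref{thm:Anni} leave the candidates $7$, $11$ and $19$. In this paper we answer Question \ref{question:main} for $d=3$, and we reduce it to a single prime for $d=5$ and $d=7$.

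\begin{theorem}\label{thm:small}
The only prime that is exceptional for some cubic field is $7$. A prime that is exceptional for a field of degree $5$ or $7$ equals $7$ or $11$. More generally, if $d$ is odd and $3\le d\le 167$, then every prime $\ell$ that is exceptional for a field of degree $d$ satisfies $\ell\le 2d+1$.
\end{theorem}

To state the result for all odd degrees, let $P_\Delta\in\ZZ[X]$ be the Hilbert class polynomial of the imaginary quadratic order of discriminant $\Delta$, and let $h(\Delta)$ be its degree. We define
\[
\cS=\left\{\ell\equiv 7\ (\mathrm{mod}\ 12)\text{ prime}\ :\ \leg{P_\Delta(0)}{\ell}=1\text{ for every }\Delta\text{ with }\leg{\Delta}{\ell}=-1\right\}.
\]

\begin{theorem}\label{thm:general}
Let $\ell$ be exceptional for a number field of odd degree $d$. Then $\ell\le 2d+1$ or $\ell\in\cS$. The set $\cS$ has density zero among the primes, and its only element below $1000$ is $7$.
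\end{theorem}

\begin{remark}
We expect that $\cS=\{7\}$, which would give $\ell\le 2d+1$ for all odd $d\geq 3$. We have not proved this, nor that $\cS$ is finite. We also do not decide here whether $11$ occurs in degrees $5$ and $7$.
\end{remark}

Both theorems rest on the following statement about points of odd degree on the modular curve $\XD$, where $\Dl\subset\PGL_2(\Fl)$ is the dihedral group of order $\ell-1$ defined in Section \ref{sec:curve}.

\begin{theorem}\label{thm:points}
Let $\ell\ge 7$ be a prime with $\ell\equiv 3\pmod 4$, and let $K$ be a number field of odd degree $d<(\ell-1)/2$. If there is an elliptic curve $E/K$ with $H_{E,\ell}\subseteq\Dl$, then $\ell\in\cS$ and $d\ge(\ell-1)/6$.
\end{theorem}

From $E$ we construct a $\QQ$-rational divisor on $X_0(\ell)$. We show that its reduction modulo $\ell$ is the point $j=0$ of one component, plus twice an $\Fl$-rational divisor. We then test this against the rank zero quotient of $J_0(\ell)$. The main tools are the theorem of Kolyvagin and Logachev \cite{KolyvaginLogachev90}, the central value formula of Gross and Zhang \cite{Gross87,Zhang01}, and the factorisation of singular moduli \cite{GrossZagier85}. The idea of using CM points to produce characters of the reduction of the winding quotient is due to Parent \cite{Parent05}. He and Rebolledo \cite{Rebolledo08} applied it to prove formal immersion criteria. No step of our proof needs a computer.

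\section{The modular curve $\XD$}\label{sec:curve}

Throughout, $\ell\ge7$ is a prime with $\ell\equiv 3\pmod 4$. Let $\Lambda^+$ and $\Lambda^-$ be the sets of squares and of non-squares in $\Fl^*$. We define
\[
\Dl=\{x\mapsto ax\ :\ a\in\Lambda^+\}\cup\{x\mapsto a/x\ :\ a\in\Lambda^+\}\subset\PGL_2(\Fl),
\]
and we call the elements of the two subsets \textit{rotations} and \textit{reflections}. Since $-1$ is not a square, the following facts are immediate.
\begin{itemize}
\item The orbits of $\Dl$ on $\PP^1(\Fl)$ are $\{0,\infty\}$, $\Lambda^+$ and $\Lambda^-$.
\item A non-trivial rotation has odd order and square determinant. Its fixed points are $0$ and $\infty$.
\item A reflection has non-square determinant. It has one fixed point in $\Lambda^+$ and one in $\Lambda^-$.
\end{itemize}
The notation $H_{E,\ell}\subseteq\Dl$ presupposes a choice of basis of $E[\ell]$. We use this basis to identify the lines in $E[\ell]$ with the points of $\PP^1(\Fl)$.

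If $E$ is defined over a finite extension $F$ of $\QQ_\ell$ and is potentially ordinary or potentially multiplicative, then $E[\ell]$ has a \textit{canonical line}. It is the kernel of reduction in the first case, and the subgroup $\mu_\ell$ of the Tate curve in the second. It is stable under the Galois group of $F$. The next proposition refines the inertia argument of \cite{Anni14}, which goes back to \cite[\S1]{Serre72}.

\begin{proposition}\label{prop:local}
Let $F/\QQ_\ell$ be a finite extension with ramification index $e<(\ell-1)/2$, and let $E/F$ be an elliptic curve with $H_{E,\ell}\subseteq\Dl$.
\begin{enumerate}
\item If $e$ is odd, then $\ell\equiv 7\pmod{12}$ and $e=(\ell-1)/6$. Moreover, $E$ is potentially ordinary and $j(E)$ reduces to $0$.
\item If $\ell\equiv 7\pmod{12}$, $e$ is even and $e<(\ell-1)/3$, then $E$ is potentially ordinary or potentially multiplicative, and its canonical line is $0$ or $\infty$.
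\end{enumerate}
\end{proposition}

\begin{proof}
We normalise the valuation by $v(\ell)=1$. Put $w=3$ if $v(j(E))>0$, put $w=2$ if $v(j(E)-1728)>0$, and put $w=1$ otherwise. The curve $E$ becomes semistable over a totally and tamely ramified extension $F'/F$ whose degree $m$ divides $2w$. A quadratic twist affects neither the hypotheses nor the conclusions, so we may assume that $m\mid w$ when $w\neq2$.

The image of inertia in $\GL_2(\Fl)$ has order prime to $\ell$, hence is cyclic. Let $\bar I\subseteq\Dl$ be its projective image. The determinant takes only square values on inertia if and only if $F(\sqrt{-\ell})/F$ is unramified, that is, if and only if $e$ is even. Therefore $\bar I$ consists of rotations if $e$ is even, and is generated by a reflection if $e$ is odd. In both cases inertia is diagonalisable over $\Fl$, so its image in $\GL_2(\Fl)$ has order dividing $\ell-1$. The field $M=F'(E[\ell])$ is thus tame over $F$, with ramification index dividing $\operatorname{lcm}(2w,\ell-1)$. It follows that
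\begin{equation}\label{eq:values}
v(M^*)\subseteq\frac{1}{ew(\ell-1)}\ZZ .
\end{equation}

Suppose first that $E$ is potentially supersingular. We claim that $w=3$ and that $e$ is even. Let $T$ be a parameter of the formal group of a good model of $E$ over $F'$. The Newton polygon of multiplication by $\ell$ leaves two possibilities \cite[\S1.10]{Serre72}.

In the first, $v(T(Q))=1/(\ell^2-1)$ for all non-zero $Q\in E[\ell]$. Then $\ell+1$ divides $ew$ by \eqref{eq:values}. As $e<(\ell-1)/2$, we get $w=3$ and $e=(\ell+1)/3$, which is even.

In the second, there are a line $C\subset E[\ell]$ and a rational number $0<a<\ell/(\ell+1)$ such that
\[
v(T(Q))=\frac{1-a}{\ell-1}\quad\text{for }0\neq Q\in C,\qquad v(T(Q))=\frac{a}{\ell(\ell-1)}\quad\text{for }Q\notin C.
\]
By \eqref{eq:values}, the number $aew$ is a positive multiple of $\ell$. This forces $w=3$, $a=\ell/(3e)$ and $3e>\ell+1$. Assume that $e$ is odd. As $m\mid 3$, the inertia group of $F'$ also has projective image $\bar I$, of order $2$. It stabilises $C$ and one other line $C'$, and acts on them by characters $\alpha,\alpha'$ with $\alpha^2=\alpha'^2$. Choose generators $Q\in C$ and $Q'\in C'$, and set $u=(T(Q)/T(Q'))^2$. For $\sigma$ in this inertia group, $\sigma(u)/u$ reduces to $(\alpha(\sigma)/\alpha'(\sigma))^2=1$. Since $M/F'$ is tame, we get
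\[
v(u)=\frac{2(3e-\ell-1)}{3e(\ell-1)}\in v(F'^*)\subseteq\frac1{3e}\ZZ .
\]
This is impossible, because $0<3e-\ell-1<(\ell-1)/2$. The claim is proved.

If $w=3$ and $E$ is potentially supersingular, then $\ell\equiv2\pmod 3$. So the claim excludes potentially supersingular reduction in both (1) and (2). From now on $E$ is therefore potentially ordinary or potentially multiplicative. We have $w\ne2$, because $1728$ is supersingular modulo $\ell$, and so $m\mid w$. The inertia group of $F'$ acts on the canonical line by the cyclotomic character, and trivially on the quotient. If $\#\bar I\le2$, it follows that $\ell-1$ divides $2ew$. Then $w=3$, so $0$ is an ordinary $j$-invariant and $\ell\equiv 1\pmod 3$. We have shown that
\begin{equation}\label{eq:small_inertia}
\#\bar I\le 2\quad\Longrightarrow\quad v(j(E))>0,\quad \ell\equiv7\ (\mathrm{mod}\ 12),\quad e\in\left\{\frac{\ell-1}6,\frac{\ell-1}3\right\}.
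\end{equation}
Here $(\ell-1)/6$ is odd and $(\ell-1)/3$ is even. If $e$ is odd, then $\#\bar I=2$, and (1) follows. Under the hypotheses of (2), the implication \eqref{eq:small_inertia} shows that $\bar I$ is a non-trivial group of rotations. It fixes the canonical line, which must then be $0$ or $\infty$.
\end{proof}

\begin{remark}\label{rmk:local}
Case (1) occurs for every $\ell\equiv7\pmod{12}$. Indeed, the $\ell$-torsion of $y^2=x^3+1$ over $\QQ_\ell$ is a sum of two characters, whose ratio cuts out a totally ramified cyclic extension of degree $\ell-1$. Over the subfield of degree $(\ell-1)/6$ this ratio has order $6$, and after a suitable cubic twist it has order $2$. The projective image is then conjugate to the group generated by $x\mapsto1/x$. Hence information away from $\ell$ is needed in order to improve Theorem \ref{thm:Anni}.
\end{remark}

\section{The Mordell--Weil group of $J_0(\ell)$}\label{sec:MW}

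Let $J=J_0(\ell)$ and let $\TT\subseteq\operatorname{End}(J)$ be the Hecke algebra. Let $I\subseteq\TT$ be the common annihilator of the newforms $f\in S_2(\Gamma_0(\ell))$ with $L(f,1)\neq0$. We set $B=IJ$, so that $A=J/B$ is the winding quotient.

\begin{theorem}[{\cite{KolyvaginLogachev90}, see \cite[\S1]{Merel96}}]\label{thm:KL}
The group $A(\QQ)$ is finite.
\end{theorem}

Our obstruction has order $2$, so we cannot afford to lose any factor of $2$ when applying this theorem. The next lemma ensures that we do not. It is close to results of Emerton \cite{Emerton03}, and we include a direct proof. Recall that $\ell\equiv3\pmod4$.

\begin{lemma}\label{lemma:odd}
The group $A(\QQ)$ and the component group of the N\'eron model of $B$ at $\ell$ have odd order.
\end{lemma}

\begin{proof}
Write $\Ta_2$ for the $2$-adic Tate module. The space $\Ta_2(J)\otimes\QQ_2$ is free of rank $2$ over $\TT\otimes\QQ_2$, and the trace of the Galois action is a linear map $\tr:\ZZ_2[G_\QQ]\to\TT\otimes\ZZ_2$. Let $\fm$ be a maximal ideal of $\TT\otimes\ZZ_2$, and let $\rho_\fm:G_\QQ\to\GL_2(\overline\FF_2)$ be the associated semisimple representation. It is unramified outside $2\ell$, and inertia at $\ell$ acts unipotently because $J$ is semistable.

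If $\rho_\fm$ were reducible, it would be a sum of two characters of odd order unramified outside $2$, and so it would be trivial. Then $\fm$ would be Eisenstein, and $2$ would divide the numerator of $(\ell-1)/12$ by \cite[II.9.7, II.14.1]{Mazur77}, which it does not. So $\rho_\fm$ is irreducible. By a theorem of Tate \cite{Tate94}, no irreducible representation $G_\QQ\to\GL_2(\overline\FF_2)$ is unramified outside $2$. Hence $\rho_\fm$ is ramified at $\ell$.

If $A(\QQ)$ had even order, it would contain a non-zero point killed by some $\fm$. Applying the relation $g^2-\tr(g)g+\det(g)=0$ to this point gives $\tr(g)\in\fm$ for all $g\in G_\QQ$. This is impossible, since by Burnside's theorem the image of $\rho_\fm$ spans the algebra of $2\times2$ matrices.

Let $\tau$ be an element of inertia at $\ell$ that generates the maximal pro-$2$ quotient, and put $N=\tau-1$. On $\Ta_2(J)$ we have $N^2=0$ and $\tr(N)=0$. Moreover $\rho_\fm(N)\ne0$ for every $\fm$. By Burnside's theorem again, the elements $\tr(Ng)$ with $g\in G_\QQ$ generate the unit ideal of $\TT\otimes\ZZ_2$. The polarised Cayley--Hamilton identity reads
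\[
Ng+gN=\tr(g)N+\tr(Ng).
\]
So if $x\in\Ta_2(B)$ and $Nx=0$, then $\tr(Ng)x=N(gx)$ for all $g$. As $\Ta_2(B)$ is stable under $\TT$ and $G_\QQ$, we deduce that $x\in N\Ta_2(B)$. Thus the kernel and the image of $N$ on $\Ta_2(B)$ coincide, and $\Ta_2(B)/N\Ta_2(B)$ is torsion-free. Its torsion subgroup is isomorphic to the $2$-part of the component group \cite[Expos\'e IX, \S11]{SGA7}, which is therefore trivial.
\end{proof}

\section{Mordell--Weil sieve}\label{sec:sieve}

We now run a Mordell--Weil sieve (see \cite{BruinStoll10} for the general method) at the single prime $\ell$. We fix an embedding $\overline\QQ\subset\overline\QQ_\ell$.

\subsection{The special fibre}
Let $\Sigma\subset\FF_{\ell^2}$ be the set of supersingular $j$-invariants. By \cite[VI.6]{DeligneRapoport73}, the reduction of $X_0(\ell)$ consists of two projective lines meeting at the supersingular points, and it is smooth elsewhere. Let $Y$ be the component containing the cusp $\infty$. It parametrises elliptic curves together with the kernel of Frobenius, and we identify it with $\PP^1$ by means of $j$.

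The identity component $\tilde J^0$ of the special fibre of the N\'eron model of $J$ is a torus. Its character group is the group $\cX$ of divisors of degree zero supported on $\Sigma$, with the usual action of the Hecke correspondences (see \cite[Appendix]{Mazur77} and \cite[\S\S2--3]{Ribet90}). For $\mu=\sum m_s[s]\in\cX$ we put
\[
g_\mu(X)=\prod_{s\in\Sigma}(X-s)^{m_s},
\]
so that $g_\mu(\infty)=1$. We evaluate functions on divisors multiplicatively.

We call an effective $\QQ$-rational divisor $W$ on $X_0(\ell)$ \textit{admissible} if all its points reduce into $Y\setminus\Sigma$. We denote its reduction by $\tilde W$. The class of $W-\deg(W)\infty$ then specialises to $\tilde J^0$. If $\phi$ is a function on $Y$ with divisor $\tilde W-\deg(W)\infty$, the character $\mu$ takes the value $\prod\phi(s)^{m_s}$ on this class, for a suitable sign convention. By Weil reciprocity, this value equals $g_\mu(\tilde W)$.

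\begin{lemma}\label{lemma:sieve}
If $W$ is admissible and $\mu\in\cX$ is killed by $I$, then $g_\mu(\tilde W)$ has odd order in $\overline\FF_\ell^*$.
\end{lemma}

\begin{proof}
Let $R\in J(\QQ)$ be the class of $W-\deg(W)\infty$. By Theorem \ref{thm:KL} and Lemma \ref{lemma:odd}, there is an odd integer $n$ such that $nR$ lies in $B(\QQ)$ and specialises to the identity component $\tilde B^0$. Let $t_1,\dots,t_r$ generate $I$. They define a surjection $J^r\to B$, which induces a surjection of tori $(\tilde J^0)^r\to\tilde B^0$. So the specialisation of $nR$ in $\tilde J^0$ lies in $\sum t_i\tilde J^0$. The character $\mu$ is trivial on this subtorus, whence $g_\mu(\tilde W)^n=1$.
\end{proof}

\subsection{Characters coming from CM points}
Let $\Delta<0$ be a discriminant with $\leg\Delta\ell=-1$. The roots of $P_\Delta$ modulo $\ell$ are supersingular. Let $z_\Delta\in\ZZ[\Sigma]$ be their formal sum, with multiplicities. For example, $z_{-4}=[1728]$.

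The Hecke operators are self-adjoint for the pairing on $\RR[\Sigma]$ in which distinct points are orthogonal and $\langle[s],[s]\rangle$ is half the number of automorphisms of the corresponding curve. The space $\cX\otimes\RR$ has an orthogonal basis of eigenvectors $y_f$, indexed by the newforms $f\in S_2(\Gamma_0(\ell))$. By Deuring's lifting theorem, $z_\Delta$ is a non-zero multiple of the Gross vector of discriminant $\Delta$. The central value formula therefore takes the following form (see also \cite[\S4]{Parent05}).

\begin{theorem}[{\cite{Gross87}, \cite{Zhang01}}]\label{thm:Gross}
If $\Delta<0$ is a fundamental discriminant with $\leg\Delta\ell=-1$, then for every newform $f$ there is a constant $c\neq0$ such that
\[
L(f,1)\,L\!\left(f\otimes\left(\tfrac{\Delta}{\cdot}\right),1\right)=c\,\langle z_\Delta,y_f\rangle^2.
\]
\end{theorem}

\begin{proposition}\label{prop:sieve}
Let $W$ be admissible, let $\Delta<0$ be any discriminant with $\leg\Delta\ell=-1$, and put
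\[
g_\Delta(X)=\frac{P_\Delta(X)}{(X-1728)^{h(\Delta)}}\in\Fl(X).
\]
Then $g_\Delta(\tilde W)$ is a square in $\Fl^*$.
\end{proposition}

\begin{proof}
Let $f$ be a newform with $L(f,1)=0$. We claim that $\langle z_\Delta,y_f\rangle=0$. Write $\Delta=\Delta_0n^2$ with $\Delta_0$ fundamental. For $n=1$ the claim follows from Theorem \ref{thm:Gross}. In general, $T_nz_{\Delta_0}$ is a positive multiple of $z_\Delta$ plus a linear combination of the $z_{\Delta_0k^2}$ with $k$ a proper divisor of $n$. So the claim follows by induction on $n$.

Hence $\mu=z_\Delta-h(\Delta)z_{-4}\in\cX$ is a combination of the $y_f$ with $L(f,1)\ne0$, and it is killed by $I$. We have $g_\mu=g_\Delta$. The element $g_\Delta(\tilde W)$ lies in $\Fl^*$ because $\tilde W$ is $\Fl$-rational. It has odd order by Lemma \ref{lemma:sieve}, so it is a square.
\end{proof}

\section{The set $\cS$}\label{sec:S}

In this section $\ell\equiv7\pmod{12}$, and $\chi$ denotes the Legendre symbol modulo $\ell$. The congruence on $\ell$ is equivalent to $\chi(-1)=\chi(3)=-1$.

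\begin{table}[ht]
\begin{tabular}{c l c}
$\Delta$ & $P_\Delta(X)$ & $P_\Delta(0)$\\ \hline\hline
$-7$ & $X+3375$ & $(3\cdot5)^3$\\
$-15$ & $X^2+191025X-121287375$ & $-(3^2\cdot5\cdot11)^3$\\
$-16$ & $X-287496$ & $-(2\cdot3\cdot11)^3$\\
$-20$ & $X^2-1264000X-681472000$ & $-(2^4\cdot5\cdot11)^3$\\
$-36$ & $X^2-153542016X-1790957481984$ & $-(2^4\cdot3\cdot11\cdot23)^3$\\
$-43$ & $X+884736000$ & $(2^6\cdot3\cdot5)^3$
\end{tabular}
\medskip
\caption{The class polynomials used in Proposition \ref{prop:small}.}\label{table:class}
\end{table}

\begin{proposition}\label{prop:small}
The only element of $\cS$ below $1000$ is $7$.
\end{proposition}

\begin{proof}
We have $7\in\cS$, because $1728\equiv-1$ is the only supersingular invariant modulo $7$.

Let $\ell\in\cS$. We have $\chi(-16)=\chi(-36)=-1$, so Table \ref{table:class} gives $\chi(2)=\chi(11)=\chi(23)$. Call this sign $\eta$. Exactly one of $\chi(-15)$ and $\chi(-20)$ equals $-1$, and in either case the table gives $\chi(-55)=1$. So $\chi(5)=-\eta$. By quadratic reciprocity,
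\[
\leg2\ell=\eta,\qquad \leg\ell5=\leg\ell{11}=\leg\ell{23}=-\eta .
\]

If $\eta=1$, then $\ell\equiv7,103\pmod{120}$. The primes $7<\ell<1000$ in these classes are
\[
103,\ 127,\ 223,\ 367,\ 463,\ 487,\ 607,\ 727,\ 823,\ 967.
\]
The non-residues modulo $11$ among them are $127$, $607$ and $967$. These are congruent to $12$, $9$ and $1$ modulo $23$, which are all residues. So none of them lies in $\cS$.

If $\eta=-1$, then $\ell\equiv19,91\pmod{120}$. The primes below $1000$ in these classes are
\[
19,\ 139,\ 211,\ 331,\ 379,\ 499,\ 571,\ 619,\ 691,\ 739,\ 811,\ 859.
\]
Those that are residues modulo both $11$ and $23$ are $331$, $499$, $691$ and $859$. In this case $\chi(15)=-1$, so $P_{-7}(0)$ and $P_{-43}(0)$ are non-residues modulo $\ell$. The definition of $\cS$ then requires $\chi(-7)=\chi(-43)=1$, which means that $\ell$ is a residue modulo $7$ and modulo $43$. But $691$ and $859$ are congruent to the non-residue $5$ modulo $7$, while $331$ and $499$ are congruent to the non-residues $30$ and $26$ modulo $43$.
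\end{proof}

\begin{lemma}\label{lemma:GZ}
Let $q\ge5$ be a prime with $q\equiv2\pmod3$. There is a prime $p>q$ with $p\equiv3\pmod4$ such that $\ord_qP_{-p}(0)$ is odd and all prime factors of $P_{-p}(0)$ are smaller than $p$.
\end{lemma}

\begin{proof}
For a prime $p>3$ with $p\equiv3\pmod4$, the formula of Gross and Zagier \cite[\S1]{GrossZagier85} for the discriminants $-3$ and $-p$ states that
\[
|P_{-p}(0)|=\prod_{\substack{0<x<\sqrt{3p}\\ x\text{ odd}}}\mathcal F\left(\frac{3p-x^2}4\right)^3.
\]
Here $\mathcal F$ is described as follows. For a prime $r\neq3$ put $\epsilon(r)=\leg{-3}r$, and put $\epsilon(3)=\leg{-p}3$. If
\[
n=r^{2a+1}\prod_i r_i^{2a_i}\prod_k s_k^{b_k}
\]
with distinct primes satisfying $\epsilon(r)=\epsilon(r_i)=-1$ and $\epsilon(s_k)=1$, then $\mathcal F(n)=r^{(a+1)\prod(b_k+1)}$. For the other integers $n$ that occur, $\mathcal F(n)=1$. In particular, all prime factors of $P_{-p}(0)$ are smaller than $p$. Moreover, $\ord_q\mathcal F(n)$ is odd if and only if $n=qy^2$ with $\ord_qy$ even. So $\ord_qP_{-p}(0)$ has the same parity as the number of solutions of
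\begin{equation}\label{eq:norm}
3p=x^2+4qy^2
\end{equation}
in positive integers with $\ord_qy$ even.

The substitution $x=y+3z$ turns \eqref{eq:norm} into $p=\frac{1+4q}3y^2+2yz+3z^2$. This is a primitive positive definite form of discriminant $-16q$, and its value at $(1,0)$ is prime to $2q$. By the Chebotarev density theorem for a ray class field of $\QQ(\sqrt{-q})$, it represents a prime $p$ with $(y,z)\equiv(1,0)\pmod{2q}$. Then $x$ is odd and $q\nmid y$. In particular $p>q$ and $p\equiv3\pmod4$.

It remains to see that this solution of \eqref{eq:norm} is unique up to signs. In $\ZZ[2\sqrt{-q}]$, the ideals of odd norm factor uniquely into primes, and the units are $\pm1$. Write $(3)=\fa\bar\fa$ and $(p)=\fp\bar\fp$ with $(x+2y\sqrt{-q})=\fa\fp$. Another solution would make $\fa\bar\fp$ principal, and hence $\fa^2$ as well. This is impossible, since $\fa\neq\bar\fa$ and the only elements of norm $9$ are $\pm3$.
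\end{proof}

\begin{proposition}\label{prop:density}
The set $\cS$ has density zero among the primes.
\end{proposition}

\begin{proof}
We choose primes $5=q_1<p_1<q_2<p_2<\cdots$ such that each pair $(q_i,p_i)$ is as in Lemma \ref{lemma:GZ}. In the sequence
\[
-1,\quad 3,\quad P_{-p_1}(0),\quad -p_1,\quad P_{-p_2}(0),\quad -p_2,\quad\dots
\]
every term after the first has odd valuation at a prime that divides no earlier term. So the terms are independent in $\QQ^*/\QQ^{*2}$. By the Chebotarev density theorem, for every $k$ the $2k$ signs $\chi(-p_i)$ and $\chi(P_{-p_i}(0))$ with $i\le k$ are jointly equidistributed as $\ell$ runs over the primes congruent to $7$ modulo $12$. If $\ell\in\cS$, there is no $i$ for which both signs are $-1$. Hence the upper density of $\cS$ is at most $(3/4)^k$ for every $k$.
\end{proof}

\section{Proof of Theorems \ref{thm:small}, \ref{thm:general} and \ref{thm:points}}

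\begin{proof}[Proof of Theorem \ref{thm:points}]
For a place $v\mid\ell$ of $K$, let $e_v$ and $f_v$ be its ramification index and residue degree. Since $d=\sum e_vf_v$ is odd, some $e_v$ is odd. By Proposition \ref{prop:local}(1), we have $\ell\equiv7\pmod{12}$, and every odd $e_v$ equals $(\ell-1)/6$. In particular $d\ge(\ell-1)/6$. The sum of the $f_v$ over the places with $e_v$ odd is odd, and it is smaller than $3$ because $d<(\ell-1)/2$. So there is exactly one such place $v_0$. It has $f_{v_0}=1$, and $j(E)$ reduces to $0$ there.

At every other place $v\mid\ell$, the index $e_v$ is even and $e_v\le d-(\ell-1)/6<(\ell-1)/3$. By Proposition \ref{prop:local}, each extension to $\overline K$ of a place $v\mid\ell$ therefore determines a canonical line in $E[\ell]$. The $\Dl$-orbit of this line depends only on $v$, and it is $\{0,\infty\}$ for $v\neq v_0$. Hence we can choose $\Lambda\in\{\Lambda^+,\Lambda^-\}$ which contains no canonical line at any place of $\overline K$ above $\ell$.

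The set $\Lambda$ is stable under the Galois group of $K$, so the divisor $\sum_{C\in\Lambda}(E/C,\,E[\ell]/C)$ on $X_0(\ell)$ is defined over $K$. Let $W$ be its trace to $\QQ$. At any place above $\ell$ and for any $C\in\Lambda$, the subgroup $E[\ell]/C$ is the image of the canonical line of $E$, and so it is the canonical line of $E/C$. Thus the point $(E/C,\,E[\ell]/C)$ reduces into $Y\setminus\Sigma$, and $W$ is admissible.

In the ordinary case the dual isogeny $E/C\to E$ reduces to Frobenius, so the reduction of $j(E/C)$ is the $\ell$-th root of the reduction of $j(E)$. In the multiplicative case both invariants reduce to $\infty$. In either case, all $(\ell-1)/2$ lines $C\in\Lambda$ give the same point of $Y$. The $e_vf_v$ embeddings $K\to\overline\QQ_\ell$ belonging to $v$ induce each embedding of the residue field exactly $e_v$ times. It follows that
\[
\tilde W=\frac{\ell-1}2\sum_{v\mid\ell}e_vZ_v,
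\]
where $Z_v$ is an effective $\Fl$-rational divisor of degree $f_v$ on $Y\setminus\Sigma$, and $Z_{v_0}=[0]$. As $e_v$ is even for $v\neq v_0$, we obtain
\[
\tilde W=\frac{(\ell-1)^2}{12}\,[0]+2Z
\]
for an $\Fl$-rational divisor $Z$ on $Y\setminus\Sigma$. The coefficient $(\ell-1)^2/12$ is odd.

Let $\Delta<0$ be a discriminant with $\leg\Delta\ell=-1$. By Proposition \ref{prop:sieve}, $g_\Delta(\tilde W)$ is a square in $\Fl^*$. Since $g_\Delta(Z)\in\Fl^*$, we conclude that
\[
g_\Delta(0)=\frac{P_\Delta(0)}{(-1728)^{h(\Delta)}}
\]
is a square in $\Fl^*$. Finally, $-1728=-3\cdot24^2$ is a square modulo $\ell$, as $\ell\equiv1\pmod3$. So $\leg{P_\Delta(0)}\ell=1$ for every such $\Delta$, which means that $\ell\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $K$ have odd degree $d$, and let $E/K$ violate the principle for $\ell$. Then $\sqrt{\ell^*}\notin K$, so Theorem \ref{thm:Sutherland} applies. We choose a basis of $E[\ell]$ in which the split Cartan subgroup is diagonal. The elements of odd order in $H_{E,\ell}$ are of the form $x\mapsto ax$ with $a$ a square. The remaining elements invert these, and as $n>1$ they are of the form $x\mapsto a/x$. By the Chebotarev density theorem and the local hypothesis, every element of $H_{E,\ell}$ has a fixed point in $\PP^1(\Fl)$, so here too $a$ is a square. Thus $H_{E,\ell}\subseteq\Dl$.

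If $\ell>2d+1$, then $d<(\ell-1)/2$, and Theorem \ref{thm:points} gives $\ell\in\cS$. The assertions about $\cS$ are Propositions \ref{prop:small} and \ref{prop:density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $d$ be odd with $3\le d\le167$, and suppose that a prime $\ell>2d+1$ is exceptional for a field of degree $d$. As in the previous proof, Theorem \ref{thm:points} shows that $\ell\in\cS$ and $\ell\le6d+1\le1003$. Since $\ell$ is prime, we get $7<\ell<1000$, contrary to Proposition \ref{prop:small}. Hence every exceptional prime satisfies $\ell\le2d+1$.

We also know that $\ell\ge7$ and $\ell\equiv3\pmod4$. This leaves $\ell=7$ for $d=3$, and $\ell\in\{7,11\}$ for $d=5$ and $d=7$. Conversely, let $E/\QQ$ be Sutherland's curve, with $j(E)=2268945/128$, which violates the principle for $7$. Over a cubic field that is linearly disjoint from $\QQ(E[7])$, the group $G_{E,7}$ is unchanged. So $7$ is exceptional for every such field.
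\end{proof}

\end{document}
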